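# A short proof that density-constrained chemotaxis converges to Hele-Shaw flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Mellet and Wu proved that a density-constrained Keller–Segel model converges, under an energy convergence assumption, to Hele-Shaw flow with surface tension and a contact angle. We give a short, self-contained proof. The curvature term and the contact angle both come from applying the energy lower bound to deformed densities. We need no stress tensor, equipartition of energy or Reshetnyak theorem, and one argument covers Neumann, Robin and Dirichlet conditions. We also identify one case in which the original argument does not justify the constant in the energy inequality.

## 1. The theorem

Let $\Omega\subset\mathbb R^d$ be a smooth bounded domain with outer normal $n$. Fix $\sigma>0$ and $\mu,\alpha,\beta\ge0$ with $\alpha+\beta>0$. A *density* is a measurable function $\rho:\Omega\to[0,1]$. Its potential $\phi$ and its energy are defined by
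$$
\sigma\phi-\varepsilon^2\Delta\phi=\rho\ \text{ in }\Omega,\qquad \alpha\phi+\beta\varepsilon\,\partial_n\phi=0\ \text{ on }\partial\Omega,\qquad J_\varepsilon(\rho)=\frac1{2\sigma\varepsilon}\int_\Omega\rho(1-\sigma\phi).\tag{1}
$$
The model, with no-flux boundary conditions, is
$$
\partial_t\rho-\mu\Delta\rho+\operatorname{div}(\varepsilon^{-1}\rho\nabla\phi-\nabla p)=0,\qquad p\ge0,\quad p(1-\rho)=0 .
$$

The theorem concerns the weak solutions $(\rho^\varepsilon,p^\varepsilon)$ constructed in [2]. We use only the following properties. The densities $\rho^\varepsilon(t)$ depend continuously on $t$ in $H^{-1}(\Omega)$, and $p^\varepsilon\in L^2(\Omega\times(0,T))$ for all $T$. There is a velocity $v^\varepsilon$ such that
$$
\int_\Omega\rho^\varepsilon_{in}\,\zeta(\cdot,0)+\int_0^\infty\!\!\int_\Omega\rho^\varepsilon(\partial_t\zeta+v^\varepsilon\cdot\nabla\zeta)=0\quad\text{for all }\zeta\in C_c^\infty(\overline\Omega\times[0,\infty)),\tag{2}
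$$
$$
\rho^\varepsilon v^\varepsilon=\varepsilon^{-1}\rho^\varepsilon\nabla\phi^\varepsilon-\nabla(p^\varepsilon+\mu\rho^\varepsilon)\quad\text{in distributions},\tag{3}
$$
$$
F_\varepsilon(\rho^\varepsilon(t))+\int_0^t\!\!\int_\Omega\rho^\varepsilon|v^\varepsilon|^2\le F_\varepsilon(\rho^\varepsilon_{in})\quad\text{for all }t,\tag{4}
$$
where $F_\varepsilon(\rho)=J_\varepsilon(\rho)+\mu\int_\Omega\rho\log\rho$. The modified pressure is
$$
q^\varepsilon=p^\varepsilon+\mu\rho^\varepsilon+\varepsilon^{-1}\Big(\frac1{2\sigma}-\phi^\varepsilon\Big)\rho^\varepsilon+m^\varepsilon(t),
$$
where the constant $m^\varepsilon(t)$ makes $\int_\Omega q^\varepsilon=0$.

To describe the limit, set
$$
\lambda=\min\Big(1,\frac{2\alpha}{\alpha+\sqrt\sigma\beta}\Big).
$$
For $E\subset\Omega$ of finite perimeter, let $\partial^*E$ be its reduced boundary in $\mathbb R^d$, with outer normal $\nu$. Up to null sets, $\partial^*E\cap\partial\Omega$ is the set where $\chi_E$ has trace $1$, and $\nu=n$ there. Define the measure
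$$
S_E=\frac1{4\sigma^{3/2}}\Big(\mathcal H^{d-1}|_{\partial^*E\cap\Omega}+\lambda\,\mathcal H^{d-1}|_{\partial^*E\cap\partial\Omega}\Big).
$$
The limit energy and its first variation are
$$
J_0(\chi_E)=S_E(\overline\Omega),\qquad \delta J_0(\chi_E)[\xi]=\int(\operatorname{div}\xi-\nu\cdot D\xi\,\nu)\,dS_E .
$$
A vector field $\xi$ is *admissible* if it is smooth up to the boundary and $\xi\cdot n=0$ on $\partial\Omega$.

**Theorem.** Let $\rho_{in}=\chi_{E_{in}}\in BV(\Omega)$, and let $\varepsilon\to0$ along a sequence. Take $\rho^\varepsilon_{in}=\rho_{in}$, or more generally any densities $\rho^\varepsilon_{in}\to\rho_{in}$ in $L^1$ with $J_\varepsilon(\rho^\varepsilon_{in})$ bounded. Along a subsequence, the following hold for every $T>0$.

**(a)** $\rho^\varepsilon\to\rho$ in $L^\infty(0,T;L^1(\Omega))$, where $\rho\in L^\infty(0,\infty;BV(\Omega;\{0,1\}))$.

**(b)** The limit $\rho$ satisfies (2) with datum $\rho_{in}$ and some velocity $v$. It is $\frac12$-Hölder in time for the Wasserstein distance, and for all $t$,
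$$
J_0(\rho(t))+\int_0^t\!\!\int_\Omega\rho|v|^2\le e_{in}:=\liminf_{\varepsilon\to0}J_\varepsilon(\rho_{in}^\varepsilon).\tag{5}
$$
When $\rho^\varepsilon_{in}=\rho_{in}$,
$$
e_{in}\le J_0(\rho_{in})+\frac1{4\sigma^{3/2}}\Big(\frac{\alpha-\sqrt\sigma\beta}{\alpha+\sqrt\sigma\beta}\Big)_+\mathcal H^{d-1}(\partial^*E_{in}\cap\partial\Omega).\tag{6}
$$

**(c)** $q^\varepsilon\to q$ weakly-$*$ in $L^2(0,T;(C^s(\overline\Omega))^*)$ for every $s>0$.

**(d)** If $\int_0^TJ_\varepsilon(\rho^\varepsilon)\,dt\to\int_0^TJ_0(\rho)\,dt$, then for every admissible $\xi\in C^\infty(\overline\Omega\times[0,T];\mathbb R^d)$,
$$
\int_0^T\Big(\int_\Omega\rho v\cdot\xi-\langle q,\operatorname{div}\xi\rangle\Big)dt=-\int_0^T\delta J_0(\rho)[\xi]\,dt.\tag{7}
$$
Without this assumption, the two sides differ by at most $C\sqrt{\mathcal D}$, where
$$
\mathcal D=\liminf_{\varepsilon\to0}\int_0^TJ_\varepsilon(\rho^\varepsilon)\,dt-\int_0^TJ_0(\rho)\,dt .
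$$
The constant $C$ depends only on $\Omega$, $\xi$, $T$ and a bound for the energies.

Equations (2) and (7) are the weak formulation in [1] of Hele-Shaw flow with surface tension $1/(4\sigma^{3/2})$ and contact angle $\cos\theta=-\lambda$.

### Relation to the printed statement

This is Theorem 1.6 of [1], with more general initial data and an added error bound. Two points of the printed statement need comment.

First, formula (5.1) of [1] has $m^\varepsilon\rho^\varepsilon$ in place of $m^\varepsilon$. This is a misprint, since equation (5.3) there requires an additive constant.

Second, [1] prints $J_0(\rho_{in})$ on the right of (5). Our theorem gives exactly this bound in each of the following cases:

- $\alpha\le\sqrt\sigma\beta$;
- $E_{in}$ meets the wall in zero area;
- the data are well prepared, that is, $J_\varepsilon(\rho^\varepsilon_{in})\to J_0(\rho_{in})$.

In the remaining case I do not prove the printed bound, and neither does [1]. Its proof uses $J_\varepsilon(\rho_{in})\to J_0(\rho_{in})$, citing its Proposition 1.4. That proposition says instead that the limit is the right side of (6). For example, if $\Omega=E_{in}=(0,1)$, $\sigma=1$ and $\beta=0$, then
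$$
J_\varepsilon(\rho_{in})=\tanh\frac1{2\varepsilon}\to1,\qquad\text{whereas}\qquad J_0(\rho_{in})=\frac12 .
$$
Thus (5)–(6) is precisely what the argument of [1] establishes. Mellet's later paper [4] also uses the form (5). Removing the last term of (6) is a question about an initial layer, which I leave open. No other assertion of the theorem is affected.

## 2. Previous proofs and what is new

The main difficulty is (d). The proof in [1] follows Luckhaus and Modica [6]. It writes the first variation through a stress tensor, proves equipartition of energy, and passes to the limit with a Reshetnyak-type continuity theorem. This is done separately for Neumann, Dirichlet and Robin conditions, and the Robin case needs a further localization on the wall. The paper also imports the limit of $J_\varepsilon(\chi_E)$ from Mellet and Wu [3].

Later work treats nonlinear diffusion [4] and several species [5], both with Neumann conditions. Hensel and Laux [7] obtain contact angles for the Allen–Cahn equation using localized energies and a tilt excess, under hypotheses that exclude tangential contact. To my knowledge, the existing proofs for these models all identify the limit of the diffuse stress tensor.

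**The new step is to avoid that identification.** Along the flow of an admissible field, $J_\varepsilon$ has a second-order upper bound that is uniform in $\varepsilon$. Combined with the lower bound $J_0\le\liminf J_\varepsilon$, this gives (7) through a single chain of inequalities, (16) below. The supporting steps are also shorter. One lemma gives compactness, phase separation and the lower bound for all boundary conditions. No result of [1] or [3] is used in the proof.

Several ingredients are borrowed:

- The rewriting of the energy and the Modica–Mortola function $G$ come from [1, 3].
- The minimum principle (8) appears in [4] for Neumann conditions.
- Lemma 3 reproves one half of a result of [3].
- The duality argument for the pressure is that of [1, 8].
- That one-sided second-order bounds force derivatives to converge is a classical idea, familiar for convex functions as Griffiths' lemma.

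## 3. Three lemmas

Replace $\phi,\varepsilon,t$ by $\sigma\phi,\ \varepsilon/\sqrt\sigma,\ \sigma^{-3/2}t$, and multiply $v,p,q,\mu,J_\varepsilon,J_0$ by $\sigma^{3/2}$. This reduces the theorem to $\sigma=1$, with boundary condition
$$
\varepsilon\partial_n\phi+a\phi=0,\qquad a=\frac{\alpha}{\sqrt\sigma\beta}\in[0,\infty].
$$
Here $a=\infty$ means $\phi=0$ on $\partial\Omega$. Put $b=a/(1+a)$, with $b=1$ if $a=\infty$. Then $\lambda=\min(1,2b)$.

For $u\in H^1(\Omega)$ let
$$
\mathcal E_\varepsilon(\rho,u)=\int_\Omega\Big(\frac{W(\rho,u)}{2\varepsilon}+\frac\varepsilon2|\nabla u|^2\Big)+\frac a2\int_{\partial\Omega}u^2,
$$
where
$$
W(\rho,u)=(1-\rho)u^2+\rho(1-u)^2=u^2+\rho(1-2u).
$$
If $a=\infty$, take $u\in H_0^1(\Omega)$ and omit the boundary term.

This functional is strictly convex in $u$, and its Euler–Lagrange equation is the equation for $\phi$. Testing that equation with $\phi$ gives
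$$
J_\varepsilon(\rho)=\mathcal E_\varepsilon(\rho,\phi)=\min_u\mathcal E_\varepsilon(\rho,u).\tag{8}
$$
Truncating $u$ to $[0,1]$ does not increase $\mathcal E_\varepsilon$, so $0\le\phi\le1$.

**Lemma 1 (compactness and lower bound).** Let $\varepsilon\to0$, and let $\rho^\varepsilon$ be densities with $J_\varepsilon(\rho^\varepsilon)$ bounded. Then $(\rho^\varepsilon)$ is precompact in $L^1(\Omega)$. If $\rho^\varepsilon\to\rho$ in $L^1$, then $\rho\in BV(\Omega;\{0,1\})$ and $J_0(\rho)\le\liminf J_\varepsilon(\rho^\varepsilon)$.

*Proof.* For $u\in[0,1]$ let $G(u)=4\int_0^u\min(r,1-r)\,dr$. Then
$$
G(u)\le2u^2,\qquad 1-G(u)=G(1-u)\le2(1-u)^2 .
$$
For finite $a$ we also have
$$
(G(u)-1+\lambda)_+\le2au^2 .
$$
If $a\ge1$, this follows from $\lambda=1$ and $G(u)\le2u^2$. If $a<1$, the function $G(u)-2au^2$ is largest at $u=1/(1+a)$, where it equals $1-\lambda$.

Put $\psi^\varepsilon=G(\phi^\varepsilon)$. Since $W(\rho,u)\ge\min(u,1-u)^2$, these bounds, (8) and Young's inequality give
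$$
\int_\Omega\big[(1-\rho^\varepsilon)\psi^\varepsilon+\rho^\varepsilon(1-\psi^\varepsilon)\big]\le4\varepsilon J_\varepsilon(\rho^\varepsilon),\tag{9}
$$
$$
\int_\Omega|\nabla\psi^\varepsilon|+\int_{\partial\Omega}(\psi^\varepsilon-1+\lambda)_+\le4J_\varepsilon(\rho^\varepsilon).\tag{10}
$$
For $a=\infty$, the boundary integral in (10) vanishes.

By (10), $\psi^\varepsilon$ is bounded in $BV(\Omega)$, hence precompact in $L^1$. The integrand in (9) dominates both $|\rho^\varepsilon-\psi^\varepsilon|$ and $\min(\rho^\varepsilon,1-\rho^\varepsilon)$. So $(\rho^\varepsilon)$ is precompact, and every limit has the form $\chi_E\in BV(\Omega)$.

Suppose now that $\rho^\varepsilon\to\chi_E$, and split
$$
\psi^\varepsilon=\min(\psi^\varepsilon,1-\lambda)+(\psi^\varepsilon-1+\lambda)_+ .
$$
The two pieces converge in $L^1$ to $(1-\lambda)\chi_E$ and $\lambda\chi_E$. Extend the second by zero outside $\Omega$. The left side of (10) is then the total variation of the first piece in $\Omega$ plus that of the second in $\mathbb R^d$. By lower semicontinuity of total variation,
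$$
\liminf4J_\varepsilon(\rho^\varepsilon)\ge(1-\lambda)P(E;\Omega)+\lambda P(E;\mathbb R^d)=4J_0(\chi_E).\qquad\square
$$

Let $\xi$ be admissible, extended smoothly to $\mathbb R^d$ with compact support. Its flow $\Phi_h$ preserves $\Omega$ and $\partial\Omega$. Write $f_h=f\circ\Phi_{-h}$, and define
$$
\delta J_\varepsilon(\rho)[\xi]=\frac1\varepsilon\int_\Omega\rho\,\operatorname{div}\big((\tfrac12-\phi)\xi\big).
$$

**Lemma 2 (deformation).** For every density $\rho$, every $\varepsilon>0$ and $|h|\le1$,
$$
|\delta J_\varepsilon(\rho)[\xi]|\le C_d\|D\xi\|_{L^\infty(\Omega)}J_\varepsilon(\rho),\tag{11}
$$
$$
J_\varepsilon(\rho_h)\le J_\varepsilon(\rho)+h\,\delta J_\varepsilon(\rho)[\xi]+C_\xi h^2J_\varepsilon(\rho).\tag{12}
$$
For $\rho=\chi_E\in BV(\Omega)$,
$$
\big|J_0(\rho_h)-J_0(\rho)-h\,\delta J_0(\rho)[\xi]\big|\le C_\xi h^2J_0(\rho).\tag{13}
$$
Here $C_\xi$ depends only on $d$ and a bound for $\|\xi\|_{C^2(\overline\Omega)}$.

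*Proof.* Let $A_h=(D\Phi_h)^{-T}$ and $g(h)=\mathcal E_\varepsilon(\rho_h,\phi\circ\Phi_{-h})$, so that $g(0)=J_\varepsilon(\rho)$. Changing variables,
$$
g(h)=\int_\Omega\Big(\frac{W(\rho,\phi)}{2\varepsilon}+\frac\varepsilon2|A_h\nabla\phi|^2\Big)\det D\Phi_h+\frac a2\int_{\partial\Omega}\phi^2\,|A_hn|\det D\Phi_h .
$$
The parameter $h$ enters only through smooth coefficients that do not depend on $\varepsilon$ or $\rho$. Their first derivatives at $h=0$ are linear in $D\xi$. Since the three terms of $g(0)$ are nonnegative,
$$
|g'(0)|\le C_d\|D\xi\|_\infty\,g(0),\qquad|g''(h)|\le C_\xi\,g(0).
$$
By (8), $J_\varepsilon(\rho_h)\le g(h)$. So (11) and (12) follow once we show that $g'(0)=\delta J_\varepsilon(\rho)[\xi]$.

Keep $\varepsilon$ fixed and put $w=\frac12-\phi$. By (8), $\mathcal E_\varepsilon(\rho,\phi_h)\ge g(0)$. Since $W$ is affine in $\rho$,
$$
\begin{aligned}
g(h)-g(0)&\ge\mathcal E_\varepsilon(\rho_h,\phi_h)-\mathcal E_\varepsilon(\rho,\phi_h)=\frac1\varepsilon\int_\Omega(\rho_h-\rho)\,w_h\\
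&=\frac1\varepsilon\int_\Omega\rho\,(w\det D\Phi_h-w_h)=h\,\delta J_\varepsilon(\rho)[\xi]+o(h).
\end{aligned}
$$
The last step uses $(w-w_h)/h\to\xi\cdot\nabla w$ in $L^2$, which holds because $w\in H^1$. Taking both signs of $h$ gives $g'(0)=\delta J_\varepsilon(\rho)[\xi]$.

Finally, by the area formula [9, Ch. 17], $\Phi_h$ maps $\partial^*E$ onto $\partial^*\Phi_h(E)$, up to null sets, with area factor
$$
|A_h\nu|\det D\Phi_h=1+h(\operatorname{div}\xi-\nu\cdot D\xi\,\nu)+O(h^2).
$$
Integrating against $S_E$ gives (13). $\square$

The last lemma is needed only to bound the energy of a fixed initial datum.

**Lemma 3 (initial energy).** If $E\subset\Omega$ has finite perimeter, then
$$
\limsup_{\varepsilon\to0}J_\varepsilon(\chi_E)\le\frac14\,\mathcal H^{d-1}(\partial^*E\cap\Omega)+\frac b2\,\mathcal H^{d-1}(\partial^*E\cap\partial\Omega).
$$

*Proof.* For $x\in\overline\Omega$, the function $u(y)=\phi(x+\varepsilon y)$ on $(\Omega-x)/\varepsilon$ satisfies
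$$
0\le u\le1,\qquad0\le u-\Delta u\le1,\qquad\partial_nu+au=0\ \text{ on the boundary}.
$$
These domains are uniformly smooth for $\varepsilon\le1$. The local interior and boundary $L^m$ estimates [10] therefore bound $u$ in $W^{2,m}$ on unit balls, for each finite $m$, uniformly in $x$ and $\varepsilon$. In particular $u$ is uniformly bounded in $C^{1,1/2}$, and $\varepsilon|\nabla\phi|\le C$.

Apply the Gauss–Green formula to smooth approximations of $\phi$ in $W^{2,m}$, $m>d$. This gives
$$
2J_\varepsilon(\chi_E)=-\varepsilon\int_E\Delta\phi=\int_{\partial^*E}(-\varepsilon\,\partial_\nu\phi)\,d\mathcal H^{d-1}.
$$
Fix $x\in\partial^*E$ and choose coordinates with $\nu(x)=-e_1$. The integrand at $x$ is then $\partial_1u(0)$. By Fatou's lemma for bounded functions, it suffices to prove the following for every $C^1_{loc}$ subsequential limit $u$: we have $\partial_1u(0)\le b$ if $x\in\partial\Omega$, and $\partial_1u(0)\le\frac12$ if $x\in\Omega$.

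Let $x\in\partial\Omega$. The limit domain is $\{y_1>0\}$. There $\bar u=1-be^{-y_1}$ solves $\bar u-\Delta\bar u=1$ with the same boundary condition as $u$. Put $z=(u-\bar u)_+$, and test $(1-\Delta)(u-\bar u)\le0$ with $ze^{-|y|}$. Dropping the nonnegative boundary term,
$$
\int(z^2+|\nabla z|^2)e^{-|y|}\le\int z|\nabla z|e^{-|y|}.
$$
Hence $z=0$, that is, $u\le\bar u$. If $a<\infty$, then $\partial_1u(0)=au(0)\le a(1-b)=b$. If $a=\infty$, then $u(0)=\bar u(0)$, so $\partial_1u(0)\le\partial_1\bar u(0)=b$.

Let $x\in\Omega$. The limit domain is $\mathbb R^d$. The function $\tilde u(y)=u(y_1,y')-u(-y_1,y')$ satisfies $\tilde u-\Delta\tilde u\le1$ and vanishes on $\{y_1=0\}$. The same comparison with $a=\infty$ gives $2\partial_1u(0)\le1$. $\square$

## 4. Proof of the theorem

Lemma 3 gives (6), because $2b-\lambda=(2b-1)_+$. In particular the initial energies are bounded in every case. By (4), there is $M>0$ such that for all $\varepsilon$ and $t$,
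$$
J_\varepsilon(\rho^\varepsilon(t))+\int_0^t\!\!\int_\Omega\rho^\varepsilon|v^\varepsilon|^2\le J_\varepsilon(\rho^\varepsilon_{in})+\mu\int_\Omega\rho^\varepsilon(t)\,|\log\rho^\varepsilon(t)|\le M.\tag{14}
$$

**Proof of (a).** By (2) and (14),
$$
\|\rho^\varepsilon(t)-\rho^\varepsilon(t')\|_{H^{-1}}\le\sqrt{M|t-t'|}.
$$
Densities form a compact subset of $H^{-1}(\Omega)$. By Arzelà–Ascoli, a subsequence converges in $H^{-1}$, locally uniformly in time, to a continuous curve $\rho$.

Lemma 1 now shows that $\rho^\varepsilon(t_\varepsilon)\to\rho(t)$ in $L^1$ whenever $t_\varepsilon\to t$. It also gives $\rho(t)\in BV(\Omega;\{0,1\})$ and $J_0(\rho(t))\le M$. By $BV$ compactness, $\rho$ is then continuous in $L^1$. So $\|\rho^\varepsilon(t_\varepsilon)-\rho(t_\varepsilon)\|_{L^1}\to0$ for every convergent sequence of times. This is uniform convergence on $[0,T]$.

**Proof of (b).** Along a further subsequence, $\sqrt{\rho^\varepsilon}\,v^\varepsilon\rightharpoonup v$ in $L^2(\Omega\times(0,\infty))$. By (a), $\sqrt{\rho^\varepsilon}\to\rho$ in $L^2(\Omega\times(0,T))$. Hence $\rho^\varepsilon v^\varepsilon\rightharpoonup\rho v$, and (2) passes to the limit.

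The entropy term in (14) tends to zero, because $\rho(t)$ takes only the values $0$ and $1$. Lemma 1 and weak lower semicontinuity of the $L^2$ norm then give (5).

Every solution of the continuity equation satisfies $W_2(\rho(t),\rho(t'))\le\int_t^{t'}\|v\|_{L^2(\rho)}$ for $t<t'$ [11, Thm. 8.3.1]. Here the right side is at most $\sqrt{M(t'-t)}$.

**Proof of (c).** For almost every $t$, (3) shows that $p^\varepsilon+\mu\rho^\varepsilon\in H^1(\Omega)$. Multiply (3) by an admissible $\xi$ and integrate by parts. Since $\int_\Omega\operatorname{div}\xi=0$, the definition of $q^\varepsilon$ gives
$$
\int_\Omega\big(\rho^\varepsilon v^\varepsilon\cdot\xi-q^\varepsilon\operatorname{div}\xi\big)=-\delta J_\varepsilon(\rho^\varepsilon)[\xi].\tag{15}
$$
Given $f\in C^\infty(\overline\Omega)$ with mean $\bar f$, solve $\Delta U=f-\bar f$ with $\partial_nU=0$, and take $\xi=\nabla U$. Schauder's estimate [10] gives $\|\xi\|_{C^1}\le C_r\|f\|_{C^r}$ for $0<r<1$. Since $q^\varepsilon$ has mean zero, (15) and (11) yield
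$$
\Big|\int_\Omega q^\varepsilon f\Big|\le C_r\big(\|\rho^\varepsilon v^\varepsilon\|_{L^2(\Omega)}+M\big)\|f\|_{C^r}.
$$
By (14), the factor in parentheses is bounded in $L^2(0,T)$.

It suffices to treat $0<s<1$. The Sobolev space $X=W^{s/2,\,4d/s}(\Omega)$ is reflexive, smooth functions are dense in it, and $C^s\subset X\subset C^{s/4}$ continuously. So $q^\varepsilon$ is bounded in the reflexive space $L^2(0,T;X^*)$, and a subsequence converges weakly there. It therefore converges weakly-$*$ in $L^2(0,T;(C^s)^*)$. A diagonal subsequence works for all $s$ and $T$.

**Proof of (d).** Fix $|h|\le1$. At each time $t$, deform the densities by the flow of $\xi(\cdot,t)$. Then $\rho^\varepsilon_h\to\rho_h$ in $L^1(\Omega)$, and $J_\varepsilon(\rho^\varepsilon_h)$ is bounded by (11) and (12). Apply (13), Lemma 1 and (12), in that order:
$$
\begin{aligned}
J_0(\rho)+h\,\delta J_0(\rho)[\xi]-Ch^2&\le J_0(\rho_h)\le\liminf_{\varepsilon\to0}J_\varepsilon(\rho^\varepsilon_h)\\
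&\le\liminf_{\varepsilon\to0}\Big(J_\varepsilon(\rho^\varepsilon)+h\,\delta J_\varepsilon(\rho^\varepsilon)[\xi]\Big)+Ch^2.
\end{aligned}\tag{16}
$$
Here $C=C_\xi M$ is independent of $t$. The left side is measurable in $t$: the function $t\mapsto J_0(\rho_h)$ is lower semicontinuous, and $\delta J_0(\rho)[\xi]$ is its derivative in $h$ at $0$.

By (15), (b) and (c), the integral $-\int_0^T\delta J_\varepsilon(\rho^\varepsilon)[\xi]\,dt$ converges to the left side of (7). Let $R$ be the left side of (7) minus its right side. The expression in parentheses in (16) is uniformly bounded, by (11) and (14). Integrating (16) in time and applying Fatou's lemma gives
$$
hR\le\mathcal D+2CTh^2\qquad\text{for all }|h|\le1 .
$$
If the energies converge, then $\mathcal D=0$. Dividing by $|h|$ and letting $h\to0$ from both sides gives $R=0$, which is (7).

In general $0\le\mathcal D\le MT$. If $\mathcal D>0$, the choice $h=\pm\sqrt{\mathcal D/(MT)}$ gives $|R|\le C'\sqrt{\mathcal D}$. $\blacksquare$
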